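\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{case}{Case}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\eq}{eq}

\title{Tur\'an's Theorem for Random Graphs\\ and Cliques of Growing Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Tur\'an's Theorem, the largest $K_{r+1}$-free subgraphs of a complete graph are $r$-partite. For fixed $r$, DeMarco and Kahn found the threshold above which $G(n,p)$ has the same property.

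We find the threshold when $r$ is allowed to grow with $n$. The property holds w.h.p.\@ if $np^{(r+2)/2}\ge r^{K}(\log n)^{1/(r-1)}$, where $K$ is an absolute constant, and $r^K$ cannot be replaced by $r/3$. For $r\to\infty$ this determines the threshold probability up to a factor $1+o(1)$. In particular, Tur\'an's Theorem holds in almost every $n$-vertex graph for all $r\le 2\log_2n-O(\log\log n)$, that is, nearly up to the clique number.
\end{abstract}

\section{Introduction}

Tur\'an's Theorem~\cite{Turan}, whose first case is Mantel's Theorem, says that the largest $K_{r+1}$-free subgraphs of $K_n$ are $r$-partite. It is valid for every $r$ and $n$. This paper is about the values of $r$ for which it remains valid when $K_n$ is replaced by the binomial random graph $G(n,p)$. We write \emph{w.h.p.}\@ for ``with probability tending to $1$ as $n\to\infty$''.

\begin{defin*}
A graph is \emph{$r$-Tur\'an} if all its maximum (in the number of edges) $K_{r+1}$-free subgraphs are $r$-partite. Given $n$, $p$ and $r\ge2$, let
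\[
\Lambda=\Lambda(n,p,r)=np^{(r+2)/2}.
\]
The expected number of copies of $K_{r+1}$ on a given edge of $G(n,p)$ is roughly $\Lambda^{r-1}/(r-1)!$.
\end{defin*}

The subject began with Babai, Simonovits and Spencer~\cite{BSS}, who showed that $G(n,1/2)$ is w.h.p.\@ $2$-Tur\'an. Brightwell, Panagiotou and Steger~\cite{BPS} handled every fixed $r$ and $p\ge n^{-c(r)}$, and DeMarco and Kahn~\cite{DK,DK2} found the order of the threshold for every fixed $r$. The constant was then determined by Hoshen and Samotij~\cite{HS} and by Hoshen, Samotij and Zhukovskii~\cite{HSZ}. For cliques their results read as follows; see~\cite[Theorems 1.4 and 1.5]{HSZ}.

\begin{thm}[\cite{HS,HSZ}]\label{thm:fixed}
Fix $r\ge2$ and $\eps>0$, and let $\theta_r=\bigl(2-\frac{2}{r+2}\bigr)r^{r-1}$. If $\Lambda^{r-1}\ge(1+\eps)\theta_r\log n$, then w.h.p.\@ $G(n,p)$ is $r$-Tur\'an. If $\Lambda^{r-1}\le(1-\eps)\theta_r\log n$ and $np\to\infty$, then w.h.p.\@ it is not.
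\end{thm}

Balogh, Butterfield, Hu and Lenz~\cite{BBHL} carried the question over to random hypergraphs and proved an exact theorem for the generalized triangle. Its threshold was found by Araujo, Balogh and Luo~\cite{ABL}, and Hoshen~\cite{Hoshen} recently treated the Fano plane.

In all these theorems the forbidden configuration is fixed. A typical $n$-vertex graph, however, has cliques of every order up to about $2\log_2n$, and the results above do not say for which of these orders it satisfies Tur\'an's Theorem. Our main result puts no separate restriction on $r$.

\begin{thm}\label{thm:main}
Let $p=p(n)\in[0,1]$. Then w.h.p.\@ $G(n,p)$ is $r$-Tur\'an simultaneously for all $r\ge2$ that satisfy
\begin{equation}\label{eq:main}
np^{(r+2)/2}\ge r^{1000}(\log n)^{1/(r-1)}.
\end{equation}
\end{thm}

Only the power of $r$ in~\eqref{eq:main} can be improved.

\begin{thm}\label{thm:lower}
Let $r=r(n)\ge2$ and $p=p(n)$ satisfy $np/r^2\to\infty$ and
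\[
np^{(r+2)/2}\le \frac r3(\log n)^{1/(r-1)}.
\]
Then w.h.p.\@ $G(n,p)$ is not $r$-Tur\'an.
\end{thm}

Some lower bound on $p$ is needed here, since a very sparse random graph is itself $r$-partite. The values of $p$ in Theorems~\ref{thm:main} and~\ref{thm:lower} differ by a factor $r^{O(1/r)}$, which tends to $1$ as $r$ grows. Direct substitution gives the following.

\begin{cor}\label{cor}
There is an absolute constant $K$ such that the following hold for every fixed $\eps>0$.
\begin{enumerate}[(i)]
\item W.h.p.\@ $G(n,1/2)$ is $r$-Tur\'an for all $2\le r\le2\log_2n-K\log\log n$. If $2\log_2n-2\log_2\log_2n\le r\le n^{1/3}$, then w.h.p.\@ it is not $r$-Tur\'an.
\item Let $p(1-p)=n^{-o(1)}$. Then w.h.p.\@ $G(n,p)$ is $r$-Tur\'an for all $2\le r\le(2-\eps)\log_{1/p}n$. If $2\log_{1/p}n\le r\le n^{1/3}$, then w.h.p.\@ it is not $r$-Tur\'an.
\item Let $r\to\infty$ and $p_r=n^{-2/(r+2)}(\log n)^{2/((r+2)(r-1))}$. Then w.h.p.\@ $G(n,p)$ is $r$-Tur\'an if $p\ge(1+\eps)p_r$, and w.h.p.\@ it is not if $r^2/n\ll p\le p_r$.
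\end{enumerate}
\end{cor}

We have not optimized the exponent $1000$, and our argument cannot reduce it to $1$. Theorem~\ref{thm:fixed} suggests that $1$ is the truth. For $G(n,1/2)$ this would put the transition within a constant of the clique number.

\begin{conjecture}
Theorem~\ref{thm:main} remains true with $Kr$ in place of $r^{1000}$, for some absolute constant $K$.
\end{conjecture}

The proofs for fixed $r$ in~\cite{DK2,HS} start from a sparse stability theorem, which is supplied by transference~\cite{CG,Samotij,Schacht} or by hypergraph containers~\cite{BMS,ST}. These methods work with a sparse subset of the edges, and so they lose a factor in $p$. When $p=1/2$, even a loss polynomial in $r$ confines one to $r=O(\log n/\log\log n)$. This is the range that the efficient container lemma of Balogh and Samotij~\cite{BS} reaches in the related problem of counting $K_{r+1}$-free graphs; see also~\cite{BBCLMS}. Embedding a clique greedily does not suffice either, since typical common neighborhoods run out after about $\log_2n$ steps.

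We prove stability by an entropy argument which loses a factor $r^{O(1)}$ in $n$ instead of in $p$. We reveal the extremal subgraph at a small set of vertices, and show that its other edges then behave almost independently on vertex sets of size $n/r^{O(1)}$. Conditioning in order to remove correlations is a known device~\cite{Montanari,RT}, which Kozma and Samotij~\cite{KS} applied to lower tails of subgraph counts. Our version is a quantitative form of a step in the proof of the Aldous--Hoover theorem, see~\cite{Austin}. We combine it with a weighted, randomized form of F\"uredi's proof of stability~\cite{Furedi}, which was adapted to supersaturation in~\cite{BBCLMS}.

To pass from stability to the exact result, we separate vertices of low and high degree, as in~\cite{BBHL,DK2,HS}. We also use the rigidity and correlation method of DeMarco and Kahn~\cite{DK2}, which builds on~\cite{BPS} and was developed further in~\cite{HS}. Every estimate has to be uniform in $r$, so we give complete proofs. Theorem~\ref{thm:fixed} is used only for bounded $r$.

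Section~\ref{sec:pre} contains notation and probabilistic tools. Four key lemmas are stated and proved in Section~\ref{sec:key}, and Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Section~\ref{sec:proof}.

\section{Notations and Preliminaries}\label{sec:pre}

Throughout, $G=G(n,p)$ has vertex set $[n]$, graphs are identified with their edge sets, and $\log$ is the natural logarithm. For a partition $\Pi$ of $[n]$, let $\inn(\Pi)$ be the set of pairs lying inside a class, and let $\ext(\Pi)$ be the set of the other pairs. A \emph{cut} is an ordered partition $\Pi=(V_1,\dots,V_r)$, which we also view as a map $[n]\to[r]$. For a graph $H$ put
\[
b(H)=\max_{\Pi\textnormal{ a cut}}|H\cap\ext(\Pi)|\ge(1-1/r)|H|.
\]
The \emph{deficit} of a cut $\Pi$ in $H$ is $b(H)-|H\cap\ext(\Pi)|$, and $\df(\Pi)$ denotes its deficit in $G$. A cut is \emph{balanced} if $\bigl||V_i|-n/r\bigr|\le n/r^4$ for all $i$.

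In this section and the next we assume that~\eqref{eq:main} holds and that $r\ge r_0$, where $r_0$ is a sufficiently large absolute constant. All implicit constants are absolute. In particular,
\begin{equation}\label{eq:range}
r\le n^{0.001}\qquad\textnormal{and}\qquad p\ge n^{-0.001}.
\end{equation}
Set
\[
\beta=r^{-8},\qquad \delta=r^{-40},\qquad \eta=r^{-43}.
\]
An integer $t$ is \emph{admissible} if $1\le t\le\delta n^2p$. For such $t$ we write $\ell=\ell(t)=\log(n^2p/t)$, so that
\begin{equation}\label{eq:ell}
40\log r\le\ell\le2\log n\qquad\textnormal{and}\qquad \frac{t\ell^2}{n^2p}=\ell^2e^{-\ell}\le r^{-39}.
\end{equation}

Let $\lambda_j=n^{j-2}p^{\binom j2-1}$. Then $\lambda_2=1$, $\lambda_3=np^2$ and $\lambda_{r+1}=\Lambda^{r-1}$. The inequality $\lambda_j\ge r^{500(j-2)}\log n$ holds for $j=3$ by~\eqref{eq:range} and for $j=r+1$ by~\eqref{eq:main}. It holds in between because $\log\lambda_j$ is concave in $j$. Hence
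\begin{equation}\label{eq:sum}
\sum_{j=3}^{r+1}\frac{r^{100j}}{\lambda_j}\le\frac{r^{-100}}{\log n}.
\end{equation}

We freely use the inequalities of Chernoff, Hoeffding and Harris, the bounded differences inequality, and basic properties of entropy.

\begin{prop}\label{prop:typical}
With probability at least $1-1/n$ the following hold. Property (ii) fails with probability at most $e^{-n}$.
\begin{enumerate}[(i)]
\item Every vertex has degree at most $2np$, and any two vertices have at most $2np^2$ common neighbors. If $1-p\le r^{-5}$, then every vertex has at most $2n/r^5$ non-neighbors.
\item Every partition $\Pi$ of $[n]$, into any number of classes, satisfies $\bigl||G\cap\inn(\Pi)|-p|\inn(\Pi)|\bigr|\le n^{1.6}$.
\item For every set $S$ with $|S|\ge n/(2r)$, at most $n^{0.05}$ vertices outside $S$ have fewer than $np/(4r)$ neighbors in $S$.
\item Every cut with $\df(\Pi)\le\delta n^2p$ is balanced.
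\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is Chernoff's inequality. Part (ii) is Hoeffding's inequality with a union bound over at most $n^n$ partitions. If (iii) fails, then some $\lceil n^{0.05}\rceil$ vertices send to $S$ less than half the expected number of edges, which has probability at most $4^n\exp(-n^{1.05}p/(16r))$. If $\df(\Pi)\le\delta n^2p$, then $|G\cap\inn(\Pi)|\le|G|/r+\delta n^2p$. By (ii) and~\eqref{eq:range} this gives $\sum_i(|V_i|-n/r)^2\le3\delta n^2$, which implies (iv).
\end{proof}

A graph with properties (i)--(iv) is called \emph{typical}. Next is a weighted form of Janson's inequality~\cite{Janson}, with the usual proof.

\begin{lem}\label{lem:janson}
Let $H$ contain each pair $e$ independently with probability $f_e$, and write $f(A)=\prod_{e\in A}f_e$. Let $\nu$ be a measure of total mass $\mu>0$ on nonempty sets $A$ of pairs with $f(A)>0$, and put
\[
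D=\sum_{A\cap A'\ne\emptyset}\frac{\nu(A)\nu(A')}{f(A\cap A')},
\]
where the sum is over ordered pairs and includes $A=A'$. Then the probability that $H$ contains no set from the support of $\nu$ is at most $\exp(-\mu^2/(2D))$.
\end{lem}

\begin{proof}
Let $X=\sum_A\nu(A)\mathbf 1[A\subseteq H]/f(A)$ and $\Psi(s)=\EE e^{-sX}$ for $s\ge0$. Let $X_A$ be the part of $X$ coming from the sets that meet $A$. By Harris's inequality,
\[
\EE[e^{-sX}\mid A\subseteq H]\ge\EE[e^{-sX_A}\mid A\subseteq H]\cdot\EE e^{-s(X-X_A)}\ge\bigl(1-s\,\EE[X_A\mid A\subseteq H]\bigr)\Psi(s).
\]
Multiplying by $\nu(A)$ and summing gives $-\Psi'(s)\ge(\mu-sD)\Psi(s)$. Thus $\PP[X=0]\le\Psi(\mu/D)\le\exp(-\mu^2/(2D))$.
\end{proof}

A family $\A$ of graphs is \emph{$t$-blocked} in $H$ if some set of at most $t$ pairs meets every member of $\A$ that is contained in $H$. This is a decreasing property of $H$. Let $v(A)$ be the number of vertices covered by a set $A$ of pairs.

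\begin{lem}\label{lem:block}
Let $\A$ be a family of nonempty graphs, each covering at most $r+1$ vertices. Let $A,A'$ be independent, identically distributed random members of $\A$, and put
\[
D=\EE\Bigl[2^{v(A\cap A')}p^{-|A\cap A'|}\mathbf 1[A\cap A'\neq\emptyset]\Bigr].
\]
Then $\A$ is $t$-blocked in $G$ with probability at most $r^t\exp(-1/(2D))$.
\end{lem}

\begin{proof}
Delete each edge of $G$ independently with probability $1/r$. If $\A$ is $t$-blocked in $G$, then with probability at least $r^{-t}$ the remaining graph contains no member of $\A$. Apply Lemma~\ref{lem:janson} with $f_e=(1-1/r)p$, noting that $|A\cap A'|\le r\,v(A\cap A')/2$ and $(1-1/r)^{-r/2}\le2$.
\end{proof}

\section{Key Lemmas for Theorem~\ref{thm:main}}\label{sec:key}

The first lemma is the stability theorem for large cliques.

\begin{lem}\label{lem:stab}
With probability $1-O(r^{-2})$, every maximum $K_{r+1}$-free subgraph of $G$ can be made $r$-partite by deleting at most $\delta n^2p$ edges.
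\end{lem}

Suppose that a maximum $K_{r+1}$-free subgraph has $t$ edges inside the classes of a cut $\Pi$. Then $\df(\Pi)\le t$, and the subgraph omits at most $t$ edges of $G\cap\ext(\Pi)$. The other three lemmas will show that these omitted edges are too few to destroy all copies of $K_{r+1}$.

A vertex is \emph{poor} for $\Pi$ if it has fewer than $np/(4r)$ neighbors in $G$ in some class other than its own.

\begin{lem}\label{lem:poor}
With probability $1-O(r^{-2})$, for every admissible $t$, every cut $\Pi$ with $\df(\Pi)\le t$ has at most $t/(np)$ poor vertices.
\end{lem}

A \emph{$t$-system} consists of a set $X$ of $x=\lceil t/(6np)\rceil$ vertices and, for each $u\in X$, disjoint sets $N_1(u),\dots,N_r(u)\subseteq[n]\setminus\{u\}$, with union $N(u)$, such that
\[
|N_1(u)|\ge\beta np/\ell,\qquad |N_i(u)|\ge\beta np\ \ (i\ge2),\qquad |N(u)\cap N(u')|\le2np^2\ \ (u\ne u').
\]
Its \emph{frame} is the graph $\{uv:u\in X,\ v\in N(u)\}$. Its \emph{clique family} consists of the copies of $K_r$ in $K_n$ that, for some $u\in X$, have one vertex in each $N_i(u)$.

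\begin{lem}\label{lem:heavy}
With probability $1-O(1/n)$, for no admissible $t$ is there a $t$-system whose frame is contained in $G$ and whose clique family is $t$-blocked in $G$.
\end{lem}

A graph $Q$ is \emph{$t$-light} if it has $q=\lceil t/(3r)\rceil$ edges and maximum degree $\Delta(Q)\le\beta np/\ell$. Let $C=(C_1,\dots,C_r)$ be disjoint vertex sets with $V(Q)\subseteq C_1$, where $V(Q)$ is the set of vertices covered by $Q$. We denote by $\A(Q,C)$ the family of all graphs
\[
\binom{\{u,v,v_2,\dots,v_r\}}2\setminus\{uv\},\qquad uv\in Q,\quad v_i\in C_i .
\]

\begin{lem}\label{lem:light}
With probability $1-O(1/n)$, for no admissible $t$ are there a cut $\Pi=(V_1,\dots,V_r)$ with $\df(\Pi)\le t$ and a $t$-light graph $Q\subseteq G[V_1]$ such that $\A(Q,\Pi)$ is $t$-blocked in $G$.
\end{lem}

We prove the four lemmas in turn.

\subsection{Proof of Lemma~\ref{lem:stab}}

We will model the extremal subgraph by a weighted complete graph. The following deterministic lemma says that such a model either carries a well-spread distribution on $(r+1)$-cliques or satisfies a stability inequality.

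\begin{lem}\label{lem:weighted}
For every $w:\binom{[n]}2\to[0,1]$, at least one of the following holds.
\begin{enumerate}[(a)]
\item There is a random $(r+1)$-set $R\subseteq[n]$ such that, for every $J\subseteq[n]$,
\[
\PP[J\subseteq R]\le\Bigl(\frac{r+1}{\eta n}\Bigr)^{|J|}\prod_{e\in\binom J2}w_e.
\]
\item There is a cut $\Pi$ with $\sum_ew_e+\sum_{e\in\inn(\Pi)}w_e\le(1-1/r)n^2/2+2r\eta n^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w_{vv}=0$. For $a,a':[n]\to[0,1]$ write $|a|=n^{-1}\sum_va(v)$ and $W(a,a')=n^{-2}\sum_{u,v}a(u)w_{uv}a'(v)$.

Start with $a_0\equiv1$. For $i=1,\dots,r+1$, as long as $|a_{i-1}|\ge\eta$, do the following. Let $d_i(v)=n^{-1}\sum_uw_{uv}a_{i-1}(u)$. Choose a function $0\le\phi_i\le a_{i-1}$ with $|\phi_i|=\eta$ by filling up the vertices in decreasing order of $d_i$. Pick a vertex $v_i$ according to the distribution $\phi_i/(\eta n)$, and set $a_i(u)=a_{i-1}(u)w_{uv_i}$. Note that $|a_i|=d_i(v_i)$.

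Suppose that all $r+1$ steps are always completed. The vertices $v_i$ are distinct, and given the past we have $v_i=v$ with probability at most $(\eta n)^{-1}\prod_{j<i}w_{v_jv}$. There are at most $(r+1)^{|J|}$ ways to assign the elements of $J$ to steps, so $R=\{v_1,\dots,v_{r+1}\}$ satisfies (a).

Otherwise, fix an outcome with $|a_k|<\eta$ for some $1\le k\le r$, and let $c_i=a_{i-1}-a_i$ for $i\le k$. Every $u$ with $d_i(u)>d_i(v_i)$ has $c_i(u)\le a_{i-1}(u)=\phi_i(u)$. Therefore
\[
W(c_i,a_{i-1})=\frac1n\sum_uc_i(u)d_i(u)\le|c_i||a_i|+\eta.
\]
Sum over $i$, and use $a_{i-1}=c_i+\dots+c_k+a_k$. With $c=\sum_ic_i=1-a_k$ we get
\begin{align*}
\frac12W(c,c)+\frac12\sum_iW(c_i,c_i)&=\sum_{i\le j}W(c_i,c_j)\\
&\le\sum_{i<j}|c_i||c_j|+(r+1)\eta\le\frac12\Bigl(1-\frac1r\Bigr)+(r+1)\eta.
\end{align*}
Replacing $c_1$ by $c_1+a_k$ makes $c\equiv1$ and increases the left side by at most $2\eta$. Now put each vertex $v$ in class $i$ with probability $c_i(v)$, independently. The inequality in (b) holds in expectation, and hence for some cut.
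\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Given $G$, choose $F$ uniformly among those maximum $K_{r+1}$-free subgraphs that need the most deletions to become $r$-partite. It suffices to find a random cut $\Pi$ with
\begin{equation}\label{eq:goal}
\EE|F\cap\inn(\Pi)|=O(r\eta n^2p),
\end{equation}
since $r\eta/\delta=r^{-2}$ and Markov's inequality then applies.

For a pair $e$, let $G_e=\mathbf 1[e\in G]$ and $X_e=(G_e,\mathbf 1[e\in F])$. The law of $(X_e)$ is invariant under permutations of $[n]$. Let $\D_k=(X_e:e\cap[k]\ne\emptyset)$ and $U_k=[n]\setminus[k]$. Writing $\mathrm H$ for entropy and $\mathrm I$ for mutual information, put
\[
h_k=\mathrm H(X_e\mid\D_k),\qquad e\in\binom{U_k}2.
\]
This does not depend on $e$, and it is non-increasing in $k$.

\medskip\noindent\emph{Step 1: $\D_k$ says little about $G[U_k]$.}
Let $k\le\eta^2n$. The edges of $G$ meeting $[k]$ are independent of $G[U_k]$, and given these edges, $\D_k$ is described by one bit for each of them. Hence $\mathrm I(G[U_k];\D_k)\le knp\log2$. The variables $G_e$ are independent, so $\sum_{e\subseteq U_k}\mathrm I(G_e;\D_k)\le \mathrm I(G[U_k];\D_k)$. By symmetry,
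\begin{equation}\label{eq:info}
\mathrm I(G_e;\D_k)\le2\eta^2p\qquad\textnormal{for all }e\in\binom{U_k}2.
\end{equation}
Since $h_0\le \mathrm H(G_e)+p\log2$ and $h_k\ge \mathrm H(G_e\mid\D_k)$, it follows that $h_0-h_k\le p$.

Let $m=\lfloor\eta^7n\rfloor$. Among the $\eta^{-5}$ consecutive intervals of length $m$ starting at $0$, there is one on which $h$ drops by at most $\eta^5p$. So we can fix $k\le\eta^2n$ with
\begin{equation}\label{eq:flat}
h_k-h_{k+m}\le\eta^5p.
\end{equation}
Write $\D=\D_k$ and $U=U_k$. For $e\subseteq U$ define the following functions of $\D$:
\[
f_e=\PP[e\in F\mid\D],\qquad g_e=\PP[e\in G\mid\D],\qquad w_e=\min\{1,f_e/p\}.
\]
Set $w_e=0$ if $e$ meets $[k]$. Relative entropy is at least the squared Hellinger distance, so~\eqref{eq:info} gives $\EE(\sqrt{g_e}-\sqrt p)^2\le2\eta^2p$. Also $\EE(\sqrt{g_e}+\sqrt p)^2\le4p$. By the Cauchy--Schwarz inequality, and since $f_e\le g_e$,
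\begin{equation}\label{eq:cap}
\EE[f_e-pw_e]\le\EE|g_e-p|\le3\eta p.
\end{equation}

\medskip\noindent\emph{Step 2: given $\D$, the pairs in an $m$-set are nearly independent.}
Let $S\subseteq U$ have size $m$, and let $X_S=(X_e:e\subseteq S)$. If $e\subseteq S$, then every other pair in $S$ meets $S\setminus e$. The set $[k]\cup(S\setminus e)$ has $k+m-2$ elements and is disjoint from $e$. By symmetry, the entropy of $X_e$ given $\D$ and all the other coordinates of $X_S$ is therefore at least $h_{k+m-2}\ge h_{k+m}$. The chain rule and~\eqref{eq:flat} give
\[
\sum_{e\subseteq S}\mathrm H(X_e\mid\D)-\mathrm H(X_S\mid\D)\le\binom m2\eta^5p.
\]
The left side is the expected relative entropy of the conditional law of $X_S$ with respect to the product of its marginals. Let $z_S=z_S(\D)$ be the probability that a graph on $S$ with independent edges, of probabilities $f_e$, is $K_{r+1}$-free. Since $F[S]$ is always $K_{r+1}$-free, that relative entropy is at least $\log(1/z_S)$. Thus
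\begin{equation}\label{eq:zupper}
\EE\log(1/z_S)\le\eta^5m^2p/2.
\end{equation}

\medskip\noindent\emph{Step 3: alternative (a) is unlikely.}
Fix a value of $\D$ for which $w$ satisfies Lemma~\ref{lem:weighted}(a), and let $R$ be the random set given there. Every pair in $R$ has positive weight, so $R\subseteq U$. Apply Lemma~\ref{lem:janson} to the law of $\binom R2$ restricted to the event $R\subseteq S$. This gives $\log(1/z_S)\ge\mu_S^2/(2D_S)$, where $\mu_S$ and $D_S$ are the quantities in that lemma and $0/0=0$.

Now take $S$ uniformly at random from $\binom Um$. Let $\pi_j=\prod_{i<j}\frac{m-i}{|U|-i}$ be the probability that $S$ contains a given $j$-subset of $U$. Then $\EE_S\mu_S=\pi_{r+1}$. The factors of $\pi_j$ decrease, so for $j\le r+1$,
\[
\pi_{2r+2-j}\le\pi_{r+1}^2/\pi_j\le\pi_{r+1}^2(2n/m)^j.
\]
Using (a), the bound $f_e\ge pw_e$, and $\sum_{|J|=j}\PP[J\subseteq R]=\binom{r+1}j$, we obtain
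\begin{align*}
\frac{\EE_SD_S}{\pi_{r+1}^2}&\le\sum_{|J|\ge2}\Bigl(\frac{2n}m\Bigr)^{|J|}\frac{\PP[J\subseteq R]^2}{\prod_{e\subseteq J}f_e}
\le\sum_{j=2}^{r+1}\binom{r+1}j\Bigl(\frac{2(r+1)}{\eta m}\Bigr)^jp^{-\binom j2}\\
&\le\sum_{j=2}^{r+1}(\eta^2m)^{-j}p^{-\binom j2}
=\frac1{\eta^4m^2p}\sum_{j=2}^{r+1}\bigl(\eta^2mp^{(j+1)/2}\bigr)^{-(j-2)}\le\frac2{\eta^4m^2p}.
\end{align*}
The last step holds because $\eta^2mp^{(r+2)/2}\ge\eta^9\Lambda/2\ge2$. By the Cauchy--Schwarz inequality,
\[
\EE_S\log(1/z_S)\ge\frac{(\EE_S\mu_S)^2}{2\EE_SD_S}\ge\frac{\eta^4m^2p}4.
\]
Comparing this with~\eqref{eq:zupper}, averaged over $S$, shows that $w$ satisfies (a) with probability at most $2\eta$.

\medskip
Finally, choose $\Pi$ as a function of $\D$, so that it satisfies Lemma~\ref{lem:weighted}(b) whenever (a) fails. The expected number of edges of $G$ meeting $[k]$ is at most $\eta^2n^2p$. Together with~\eqref{eq:cap} and Step 3, this gives
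\begin{align*}
\EE|F|+\EE|F\cap\inn(\Pi)|&\le p\,\EE\Bigl[\sum_ew_e+\sum_{e\in\inn(\Pi)}w_e\Bigr]+O(\eta n^2p)\\
&\le\Bigl(1-\frac1r\Bigr)\frac{n^2p}2+O(r\eta n^2p).
\end{align*}
As $\EE|F|\ge\EE b(G)\ge(1-1/r)\binom n2p$, we have proved~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:poor}}

Hoshen, Samotij and Zhukovskii~\cite{HSZ} showed, for fixed $r$, that maximum cuts split all neighborhoods evenly. We need this for cuts whose deficit may exceed $n$. The idea is that if such cuts could correlate with a random vertex set, then a slight bias of the edge probabilities along that set would raise $b(G)$ noticeably. This is impossible when the bias is too small to be detected. The second moment calculation which shows this is standard for block models; see for example~\cite{MNS}.

\begin{lem}\label{lem:even}
Suppose that $1-p>r^{-5}$. With probability $1-O(n^{-0.05})$, for every cut with $\df(\Pi)\le n^{1.1}$, every vertex has at least $p|V_i|-2n^{0.9}$ neighbors in each class $V_i$.
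\end{lem}

\begin{proof}
Let $y_1,\dots,y_n$ be independent of each other and of $G$, each equal to $1-p$ with probability $p$ and to $-p$ otherwise. Write $y(S)=\sum_{v\in S}y_v$. Let $Y$ be the maximum of $|y(V_i)|$ over all classes of all cuts with $\df(\Pi)\le3n^{1.1}$. We first show that
\begin{equation}\label{eq:width}
\EE Y^2=O(n^{1.7}).
\end{equation}

Put $\gamma=n^{-0.6}$ and $\kappa=p(1-p)\ge n^{-0.01}$. Using independent uniform variables $\xi_{uv}\in[0,1]$, realize $G$ and a perturbed graph $G'$ as
\[
G=\{uv:\xi_{uv}<p\},\qquad G'=\{uv:\xi_{uv}<p-\gamma y_uy_v\}.
\]
Let $L$ be the density of the law of $G'$ with respect to that of $G$. If $y'$ is an independent copy of $y$ and $Z=\sum_vy_vy'_v$, then
\[
\EE L(G)^2=\EE\prod_{u<v}\Bigl(1+\frac{\gamma^2y_uy_vy'_uy'_v}\kappa\Bigr)\le\EE\exp\Bigl(\frac{\gamma^2Z^2}{2\kappa}\Bigr)\le2.
\]
Here we used $\PP[|Z|>s]\le2e^{-s^2/(2n)}$ and $\gamma^2/\kappa\le n^{-1.1}$. Changing one pair changes $b(G)$ by at most $1$, so $\operatorname{Var}b(G)\le n^2/2$. By the Cauchy--Schwarz inequality,
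\begin{equation}\label{eq:undetect}
\EE b(G')-\EE b(G)=\EE\bigl[L(G)(b(G)-\EE b(G))\bigr]\le n.
\end{equation}

Now condition on $G$ and $y$, and let $\Pi$ attain $Y$. In passing to $G'$, an edge $uv$ with $y_uy_v>0$ is deleted with probability $\gamma y_uy_v/p$, and a non-edge with $y_uy_v<0$ is added with probability $\gamma|y_uy_v|/(1-p)$. Split $\ext(\Pi)$ into three sets according to the signs of $y_u$ and $y_v$. The indicator of each set is a signed sum of $O(1)$ indicators of sets $\inn(\Pi')$, where $\Pi'$ is a partition of $[n]$. So if $G$ satisfies Proposition~\ref{prop:typical}(ii), then the conditional expectation of $|G'\cap\ext(\Pi)|-|G\cap\ext(\Pi)|$ is
\[
-\gamma\sum_{uv\in\ext(\Pi)}y_uy_v+O(\gamma n^{1.6}/\kappa)=\frac\gamma2\Bigl(\sum_iy(V_i)^2-y([n])^2\Bigr)+O(n^{1.01}).
\]
The other graphs $G$ have total probability at most $e^{-n}$, and $\EE y([n])^2\le n$. Hence $\EE b(G')-\EE b(G)\ge\gamma\EE Y^2/2-O(n^{1.1})$. With~\eqref{eq:undetect} this proves~\eqref{eq:width}.

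By Markov's inequality, $\EE[Y\mid G]\le n^{0.9}$ with probability $1-O(n^{-0.05})$. For a vertex $u$, let $Y_u$ be the maximum of $\bigl||N_G(u)\cap V_i|-p|V_i|\bigr|$ over all classes of all cuts of $G-u$ with deficit at most $2n^{1.1}$ in $G-u$. These cuts are independent of $N_G(u)$, and they extend to cuts of deficit at most $3n^{1.1}$ in $G$. Therefore $\EE[Y_u\mid G-u]\le\EE[Y\mid G]+1$. By the bounded differences inequality, $Y_u\le\EE[Y_u\mid G-u]+n^{0.6}$ for all $u$, except with probability $n\exp(-2n^{0.2})$. Every cut with $\df(\Pi)\le n^{1.1}$ restricts to a cut of deficit at most $2n^{1.1}$ in $G-u$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poor}]
We may assume that $G$ is typical, so the cuts in question are balanced. If $1-p\le r^{-5}$, then no vertex is poor, by Proposition~\ref{prop:typical}(i). Otherwise, assume the conclusion of Lemma~\ref{lem:even}. For $t\le n^{1.1}$ it shows that no vertex is poor. For $t>n^{1.1}$, Proposition~\ref{prop:typical}(iii) bounds the number of poor vertices by $rn^{0.05}\le t/(np)$.
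\end{proof}

\subsection{Proof of Lemma~\ref{lem:heavy}}

\begin{proof}
Fix an admissible $t$ and a $t$-system. Generate a member of its clique family by choosing $u\in X$ uniformly, and then a uniform vertex from each $N_i(u)$. We estimate the quantity $D$ of Lemma~\ref{lem:block}. Take two independent samples, generated from $u$ and $u'$.

We have $u=u'$ with probability $1/x$. In that case the two cliques share exactly $j$ vertices with probability at most $\ell\,(r/(\beta np))^j$. If $u\ne u'$, then there are at most $(2np^2)^j$ candidates for a common $j$-set, and each clique contains a given candidate with probability at most $\ell(\beta np)^{-j}$. Hence, by~\eqref{eq:sum},
\[
D\le\frac\ell{xnp}\sum_{j=2}^r\frac{(2r/\beta)^j}{\lambda_{j+1}}+\frac{\ell^2}{n^2p}\sum_{j=2}^r\frac{(4/\beta^2)^j}{\lambda_j}
=O\Bigl(\frac{r^{-100}}{xnp}+\frac{r^{32}\ell^2}{n^2p}\Bigr).
\]
Since $xnp\le t+np$, the bounds~\eqref{eq:range} and~\eqref{eq:ell} give $D=O(r^{-7}/(xnp))$. Also $t\le6xnp$. By Lemma~\ref{lem:block}, the clique family is $t$-blocked with probability at most $\exp(-r^6xnp)$. If $Z$ is the frame, then by Harris's inequality the probability that this happens and $Z\subseteq G$ is at most $p^{|Z|}\exp(-r^6xnp)$.

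Given $X$, the system is determined by $Z$, which is a set of pairs meeting $X$, together with at most two labels from $\{0,\dots,r\}$ on each pair of $Z$. So the sum of $p^{|Z|}$ over all $t$-systems is at most
\[
n^x\bigl(1+(r+1)^2p\bigr)^{xn}\le\exp(2r^2xnp).
\]
The total probability for this $t$ is at most $e^{-np}$, and there are fewer than $n^2$ values of $t$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}

We first treat fixed $Q$ and $C$.

\begin{lem}\label{lem:fixedcut}
Let $t$ be admissible, let $Q$ be $t$-light, and let $C=(C_1,\dots,C_r)$ be disjoint sets of size at least $n/(2r)$ with $V(Q)\subseteq C_1$. Then $\A(Q,C)$ is $t$-blocked in $G$ with probability at most $\exp(-r^2t\ell)$.
\end{lem}

\begin{proof}
Choose $A,A'\in\A(Q,C)$ independently and uniformly. Suppose that their edges of $Q$ have $a$ common vertices, and that they have $j$ common vertices in all. Then $|A\cap A'|=\binom j2$ if $a\le1$, and $|A\cap A'|=\binom j2-1$ if $a=2$. We have $\PP[a=1]\le2\Delta(Q)/q$ and $\PP[a=2]=1/q$. Given $a$, each value of $j$ has probability at most $(2r^2/n)^{j-a}$. So the quantity $D$ of Lemma~\ref{lem:block} satisfies
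\begin{align*}
D&\le\Bigl(\frac1{n^2p}+\frac{2\Delta(Q)}{qnp}\Bigr)\sum_{j=2}^{r+1}\frac{(4r^2)^j}{\lambda_j}+\frac1q\sum_{j=3}^{r+1}\frac{(4r^2)^j}{\lambda_j}\\
&=O\Bigl(\frac{r^4}{n^2p}+\frac{r^5\beta}{t\ell}+\frac{r^{-99}}{t\log n}\Bigr)=O\Bigl(\frac1{r^3t\ell}\Bigr),
\end{align*}
by~\eqref{eq:ell} and~\eqref{eq:sum}. Now apply Lemma~\ref{lem:block}.
\end{proof}

For small $t$ this bound is too weak for a union bound over all cuts. Following~\cite{DK2}, we will instead use sets $C_i$ that are determined by the graph.

A \emph{pinning} is a map $\sigma$ from a subset of $[n]$ to $[r]$. For a graph $H$, let $b(H,\sigma)$ be the maximum of $|H\cap\ext(\Pi)|$ over the cuts that extend $\sigma$, and call the cuts attaining it \emph{$(H,\sigma)$-optimal}. Let $\eq(H,\sigma)$ be the set of pairs that lie inside a class in every optimal cut. This is the set of pairs of an equivalence relation. Let $C_i(H,\sigma)$ be the set of vertices that lie in class $i$ in every optimal cut, and write $C(H,\sigma)=(C_1(H,\sigma),\dots,C_r(H,\sigma))$.

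\begin{lem}\label{lem:harris}
Let $t$ be admissible, let $Q$ be $t$-light, and let $\sigma$ be a pinning that maps $V(Q)$ to $1$. The probability that $|C_i(G,\sigma)|\ge n/(2r)$ for all $i$ and $\A(Q,C(G,\sigma))$ is $t$-blocked in $G$ is at most $\exp(-r^2t\ell)$.
\end{lem}

\begin{proof}
Fix a possible value $C$ of $C(G,\sigma)$ with all $|C_i|\ge n/(2r)$, and let $E$ be the set of pairs joining two different sets of $C$. If $C(G,\sigma)=C$, then a pair in $E$ crosses every optimal cut, so adding it to $G$ leaves the set of optimal cuts unchanged. Thus the event $C(G,\sigma)=C$ is increasing in $G\cap E$. The event that $\A(Q,C)$ is $t$-blocked is decreasing and depends only on $G\cap E$. Condition on $G\setminus E$ and apply Harris's inequality and Lemma~\ref{lem:fixedcut}. Both events hold with probability at most $\PP[C(G,\sigma)=C]\exp(-r^2t\ell)$. Now sum over $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
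Fix an admissible $t$. Let $\mathcal B_t$ be the set of typical graphs for which $\Pi$ and $Q$ as in the lemma exist. For each graph in $\mathcal B_t$ fix such a pair $(\Pi,Q)$, and note that $\Pi$ is balanced. It suffices to show that $\PP[G\in\mathcal B_t]\le n^{-3}$.

\begin{case} $1-p\le r^{-5}$.

Let $G\in\mathcal B_t$, and choose $A\in\A(Q,\Pi)$ uniformly. By Proposition~\ref{prop:typical}(i), we have $A\not\subseteq G$ with probability at most $r^2\cdot(2n/r^5)\cdot(2r/n)=4/r^2$. A given pair lies in $A$ with probability at most $2r\Delta(Q)/(qn)+4r^2/n^2$. So a given set of $t$ pairs meets $A$ with probability at most $6r^2\beta+4r^2\delta<1/2$. Hence $\A(Q,\Pi)$ is not $t$-blocked, and $\mathcal B_t$ is empty.
\end{case}

\begin{case} $t\ge n$.

For fixed $\Pi$ and $Q$, the event $Q\subseteq G$ is independent of $G\cap\ext(\Pi)$. Since $t/(3r)\le q\le t$, Lemma~\ref{lem:fixedcut} gives
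\[
\PP[G\in\mathcal B_t]\le r^n\binom{n^2}qp^qe^{-r^2t\ell}\le r^t(3re^{\ell+1})^te^{-r^2t\ell}\le e^{-n}.
\]
\end{case}

\begin{case} $t<n$ and $1-p>r^{-5}$.

Here $\ell\ge\frac12\log n$. If $G\in\mathcal B_t$, we run the following random process. Start with $H=G$ and with the pinning $\sigma$ that maps $V(Q)$ to $1$. At each step apply the first rule that is applicable.
\begin{enumerate}[(R1)]
\item If $b(H,\sigma)$ can be lowered by pinning at most $r+1$ further vertices to their classes in $\Pi$, do so, in the first possible way in some fixed order.
\item If $|\eq(H,\sigma)|\ge(1-r^{-2})n^2/(2r)$, stop with \emph{success}.
\item Delete a uniformly random edge of $H\cap\inn(\Pi)$. If this is deletion number $T=\lceil n^{1.5}\rceil$, stop with \emph{failure}.
\end{enumerate}
The integer $b(H,\sigma)-|H\cap\ext(\Pi)|$ is nonnegative, starts at most $t$, and never increases. Its second term does not change, so at most $t$ steps lower $b(H,\sigma)$. Call a deletion \emph{ordinary} if it does not lower $b(H,\sigma)$ and the next step is also a deletion. At most $t+1$ deletions are not ordinary.

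\medskip\noindent\emph{Counting runs.}
By Proposition~\ref{prop:typical}(ii), the number of edges available for any deletion is at least
\[
p\Bigl(\frac{n^2}{2r}-\frac n2\Bigr)-n^{1.6}-T\ge p\Bigl(1-\frac1{4r^2}\Bigr)\frac{n^2}{2r}=:B_1.
\]
Suppose that an ordinary deletion of $e$ produces the state $(H,\sigma)$. Then $b(H+e,\sigma)=b(H,\sigma)$, so $e\in\eq(H,\sigma)\setminus H$. The next step is a deletion, so the inequality in (R2) fails for $(H,\sigma)$. Applying Proposition~\ref{prop:typical}(ii) to the initial graph, we get
\[
|\eq(H,\sigma)\setminus H|\le(1-p)|\eq(H,\sigma)|+n^{1.6}+T\le(1-p)\Bigl(1-\frac1{2r^2}\Bigr)\frac{n^2}{2r}=:B_2.
\]

The \emph{record} of a run consists of $Q$, the number $s$ of deletions, the times and contents of the steps (R1), and the times of the deletions that are not ordinary. There are at most $n^{O(t)}(2rn)^{(r+1)t}\le n^{2rt}$ records. Fix a record, with $k\le t+1$ non-ordinary deletions, and fix the final graph $H$. The record determines $\sigma$ at all times. Restoring the deleted edges in reverse order, we see that at most $B_2^{s-k}n^{2k}$ runs have this record and end at $H$. Each of them has probability at most $\PP[G=H]\,(p/(1-p))^sB_1^{-s}$, where we include the randomness of the initial graph. Moreover,
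\[
\frac{pB_2}{(1-p)B_1}\le1-\frac1{4r^2}\qquad\textnormal{and}\qquad\frac{pn^2}{(1-p)B_1}\le4r^6\le n.
\]
So these runs have total probability at most
\begin{equation}\label{eq:runs}
\PP[G=H]\cdot n^{t+1}\Bigl(1-\frac1{4r^2}\Bigr)^{s-k}.
\end{equation}
In particular, failure has probability at most $n^{3rt}\exp(-(T-n)/(4r^2))\le e^{-n}$.

\medskip\noindent\emph{Successful runs.}
Let $(H,\sigma)$ be the final state of a successful run. Rule (R1) does not apply, which means that
\begin{equation}\label{eq:saturated}
\textnormal{on any set of at most $r+1$ vertices, some $(H,\sigma)$-optimal cut agrees with $\Pi$.}
\end{equation}
In particular $\eq(H,\sigma)\subseteq\inn(\Pi)$. Each $V_i$ contains an equivalence class of size at least $n/(2r)$, for otherwise, as $\Pi$ is balanced,
\[
|\eq(H,\sigma)|\le\frac12\sum_j|V_j|^2-\frac{|V_i|}2\Bigl(|V_i|-\frac n{2r}\Bigr)<(1-r^{-2})\frac{n^2}{2r}.
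\]
Extend $\sigma$ to $\sigma^*$ by pinning one vertex from each of these $r$ equivalence classes to its class in $\Pi$. By~\eqref{eq:saturated}, the $(H,\sigma^*)$-optimal cuts are exactly the $(H,\sigma)$-optimal cuts that extend $\sigma^*$. Hence $C_i(H,\sigma^*)$ contains the $i$-th chosen class, and so has size at least $n/(2r)$. Applying~\eqref{eq:saturated} to the $r$ chosen vertices and one more vertex shows that $C_i(H,\sigma^*)\subseteq V_i$. Thus $\A(Q,C(H,\sigma^*))\subseteq\A(Q,\Pi)$, and since $H\subseteq G$, this family is $t$-blocked in $H$.

We have shown that $H$ belongs to the event of Lemma~\ref{lem:harris} for $Q$ and $\sigma^*$. Given the record, there are at most $n^r$ choices for $\sigma^*$. Summing~\eqref{eq:runs} over the records and the graphs $H$, we conclude that
\[
\PP[G\in\mathcal B_t]\le e^{-n}+n^{2rt}\cdot n^{t+1}\cdot n^r\cdot n^{-r^2t/2}\le n^{-3}.
\]
\end{case}
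The three cases cover all possibilities, so the lemma is proved.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:lower}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that if $r\ge r_0$ satisfies~\eqref{eq:main}, then $G$ is $r$-Tur\'an with probability $1-O(r^{-2})$. This is enough. Indeed, for any constant $r_1\ge r_0$, Theorem~\ref{thm:fixed} covers the values $r<r_1$, so the total probability of failure is $o(1)+O(1/r_1)$, and $r_1$ is arbitrary.

Assume that $G$ is typical and satisfies the conclusions of Lemmas~\ref{lem:stab}--\ref{lem:light}. Suppose that $F$ is a maximum $K_{r+1}$-free subgraph of $G$ that is not $r$-partite. Let $\Pi=(V_1,\dots,V_r)$ maximize $|F\cap\ext(\Pi)|$, and put
\[
I=F\cap\inn(\Pi),\qquad t=|I|,\qquad M=(G\cap\ext(\Pi))\setminus F.
\]
By Lemma~\ref{lem:stab}, $t$ is admissible. From $|G\cap\ext(\Pi)|-|M|+t=|F|\ge b(G)$ we get
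\[
|M|+\df(\Pi)\le t.
\]

Call a vertex $u$ \emph{light} if $d_I(u)<\beta np/\ell$. Call it \emph{heavy} if it is not light and has at least $\beta np$ neighbors in $F$ in each class other than its own. Call the remaining vertices \emph{exceptional}.

An exceptional vertex $u$ has fewer than $\beta np$ neighbors in $F$ in some other class. Moving $u$ to that class cannot improve $\Pi$, so $d_I(u)<\beta np$. Moreover, either $u$ is poor or it lies in at least $np/(4r)-\beta np\ge np/(5r)$ edges of $M$. By Lemma~\ref{lem:poor}, there are at most $(1+10r)t/(np)$ exceptional vertices. They meet at most $11r\beta t\le t/3$ edges of $I$.

Suppose that the heavy vertices meet at least $t/3$ edges of $I$. All degrees are at most $2np$, so there is a set $X$ of $\lceil t/(6np)\rceil$ heavy vertices. For $u\in X$, take the sets $N_F(u)\cap V_i$, listing the class of $u$ first. By Proposition~\ref{prop:typical}(i) they form a $t$-system, and its frame lies in $F$. Since $F$ is $K_{r+1}$-free, $M$ meets every member of the clique family that is contained in $G$. This contradicts Lemma~\ref{lem:heavy}.

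Hence at least $t/3$ edges of $I$ join two light vertices. Some class, say $V_1$, contains $\lceil t/(3r)\rceil$ of them, and these form a $t$-light graph $Q\subseteq F$. Again since $F$ is $K_{r+1}$-free, $M$ meets every member of $\A(Q,\Pi)$ that is contained in $G$. This contradicts Lemma~\ref{lem:light}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We no longer assume~\eqref{eq:main}. By passing to subsequences and using Theorem~\ref{thm:fixed}, we may assume that $r\to\infty$. Put
\[
\mu=\frac{\Lambda^{r-1}}{(r-1)!}\le3\Bigl(\frac e3\Bigr)^r\log n.
\]

First suppose that $\mu\le r^{-2}$. The expected number of copies of $K_{r+1}$ is at most $\mu n^2p$, so w.h.p.\@ they can all be destroyed by deleting $o(n^2p/r)$ edges. On the other hand, by Chernoff's inequality, every cut has at least $n^2p/(5r)$ edges of $G$ inside its classes, except with probability $r^n\exp(-n^2p/(20r))=o(1)$. So w.h.p.\@ no maximum $K_{r+1}$-free subgraph is $r$-partite.

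Now suppose that $\mu>r^{-2}$. Then $r=O(\log\log n)$ and $\mu=o(\log n)$. Also $\Lambda\ge1$, so $p=n^{-o(1)}$. Call an edge of $G$ \emph{free} if it lies in no $K_{r+1}$. Every maximum $K_{r+1}$-free subgraph contains all free edges. It therefore suffices to show that w.h.p.\@ every set $S$ of $\lceil n/r\rceil$ vertices contains a free edge. Let $\varphi_S(G)$ be the number of free edges in $S$. By Harris's inequality,
\[
\EE\varphi_S(G)\ge\binom{|S|}2pe^{-2\mu}=n^{2-o(1)}.
\]

For a pair $uv$, let $Y$ be the number of copies of $K_{r+1}$ in $G+uv$ that contain $uv$. Condition on the presence of at most $39$ given such copies. A further copy, with exactly $j$ vertices other than $u,v$ in their union, needs at least $\binom{r+1}2-\binom{j+2}2\ge(r-1-j)(r+2)/2$ new edges. So the conditional expectation of $Y$ is at most
\[
\sum_{j=0}^{r-1}(40r)^j\Lambda^{r-1-j}\le(40r+\Lambda)^{r-1}\le(41r)^r\log n=n^{o(1)}.
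\]
It follows that $\EE Y^{40}\le n^{o(1)}$. Let $\mathcal G$ be the set of graphs in which every edge lies in at most $n^{0.1}$ copies of $K_{r+1}$. By Markov's inequality and a union bound, $\PP[G\notin\mathcal G]\le1/n$.

The family $\mathcal G$ is closed under deleting edges, and deleting an edge from one of its members changes $\varphi_S$ by at most $r^2n^{0.1}$. Passing through the intersection of two graphs, we see that $\varphi_S$ is $r^2n^{0.1}$-Lipschitz on $\mathcal G$ in the Hamming metric. Extend it from $\mathcal G$ to a function $\tilde\varphi_S$ on all graphs, with the same Lipschitz constant and with values in $[0,n^2]$. Then $\EE\tilde\varphi_S(G)\ge\EE\varphi_S(G)-n=n^{2-o(1)}$, and the bounded differences inequality gives $\PP[\tilde\varphi_S(G)=0]\le\exp(-n^{1.7})$. Hence some $S$ contains no free edge with probability at most $1/n+2^n\exp(-n^{1.7})=o(1)$.
\end{proof}

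\end{document}
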